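\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Proof of the Coulomb phase and of its confinement transition in three-dimensional classical dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and field theory indicate that close-packed dimers on the cubic lattice form a Coulomb phase, which gives way to a columnar crystal upon cooling. We prove this for all the interacting models of Chen, Gukelberger, Trebst, Alet and Balents. Monomers are deconfined above an explicit finite temperature and linearly confined at low temperature. At any temperature, deconfinement implies the other signatures of the Coulomb phase: the flux stiffness is finite and nonzero, the structure factor lies between two multiples of the dipolar pinch-point form, and dimer correlations decay no faster than the inverse cube of the distance. These signatures had not been established even for noninteracting dimers. We also show that two models expected to break a lattice symmetry at low temperature do not, and that a small deformation of one of them has a paramagnet between a crystal and the Coulomb phase.
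\end{abstract}

\maketitle

\section{Introduction}

A local constraint can give long-range correlations to a system that has no conventional order. Close-packed dimers on the cubic lattice are a basic example. The rule that each site touches exactly one dimer is a lattice Gauss law, and Huse {\it et al.}\cite{huse} argued from it that the dimers form a ``Coulomb phase''. Three properties characterize such a phase.\cite{henley} Test monomers are deconfined, the flux through the sample fluctuates with a finite stiffness, and the dimer correlations are dipolar, with pinch points in the structure factor.

Interactions that align the dimers destroy this phase at low temperature.\cite{alet} Chen {\it et al.}\cite{chen} studied the process in a family of models that favor different subsets of the six columnar patterns. They found a direct transition to a crystal in some models, and described an intermediate paramagnet in others. Their conclusions, like those of related studies of the critical behavior,\cite{critical} rest on simulations and effective field theory.

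Much less has been proved. For {\sl noninteracting} dimers, deconfinement follows from infrared bounds.\cite{fss} This was shown in four or more dimensions by Salmhofer and Seiler,\cite{ss} and in three by Taggi,\cite{taggi} whose recently corrected proof uses a transfer matrix. Further results for noninteracting dimers cover long-range edge weights,\cite{ktw} macroscopic double-dimer loops,\cite{qt} inequalities for monomer correlations,\cite{hlru} and large deviations of the coarse-grained flow.\cite{csw} With attractive interactions, Peierls arguments give order at low temperature.\cite{order} To our knowledge, neither the stiffness nor the dipolar correlations have been established for cubic dimers at any temperature, and deconfinement has not been established with aligning interactions.

In this paper we prove all three properties, for the whole family of Ref.~\onlinecite{chen}, and we prove that deconfinement and stiffness are lost upon cooling. We do not determine the order or the universality class of that transition.

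\subsection{Outline of models and results}

We work on a periodic cube of $V=L^3$ sites, with $L$ a multiple of four. The bond $(\br,\br+\hat\mu)$ has {\sl type} $(\mu,r_\mu \bmod 2)$. There are six types, and filling all bonds of one type gives a columnar pattern. Each type $a$ has a coupling $J_a\in[0,1]$, normalized by $\max_aJ_a=1$. Let $n_e\in\{0,1\}$ be the occupation of bond $e$, and $N_e$ the number of dimers on the four parallel bonds that share a plaquette with $e$. The Hamiltonian is
\be
\HH=-\frac12\sum_e J_e\,n_eN_e .
\label{H}
\ee
Couplings in $\{0,1\}$ give the 1-, 2-, 4- and 6-GS models and the xy, xyz, xxy, xyzz and xxyyz models of Ref.~\onlinecite{chen}. In the latter names each letter stands for one type with $J_a=1$. The interpolating models of that work are also included. We write $\beta=1/T$ and allow $\beta=0$. Reflections in planes midway between lattice layers preserve types, so they are symmetries of every model.

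Let $G(\br,\br')=Z(\br,\br')/Z$, where $Z(\br,\br')$ is the partition function with monomers at $\br$ and $\br'$. It vanishes when both sites are on the same sublattice. Define
\be
\bar G(\br)=\frac1V\sum_{\br'}G(\br',\br'+\br),\qquad
\hat G(\bk)=\sum_\br e^{i\bk\cdot\br}\bar G(\br),\qquad
M=\frac{2\hat G(0)}V .
\ee
Thus $M$ is the mean of $G$ over pairs on opposite sublattices. Monomers are {\sl deconfined} if $M$ stays positive as $L\to\infty$.

The electric field $E_\mu(\br)=\epsilon_\br n_{(\br,\br+\hat\mu)}$, with $\epsilon_\br=(-1)^{r_x+r_y+r_z}$, obeys $\operatorname{div}E=\epsilon_\br$. Its flux $\phi_\mu$ is the same through every plane normal to $\hat\mu$. The structure factor and the stiffness are
\be
S_\mu(\bk)=\frac1V\Big\langle\Big|\sum_\br e^{i\bk\cdot\br}E_\mu(\br)\Big|^2\Big\rangle,
\qquad
\rho_\mu=\frac{\av{\phi_\mu^2}}L=S_\mu(0).
\ee
By reflection symmetry, $\hat G$ and $S_\mu$ are even in each component of $\bk$. Finally, ${\mathcal C}(\ell)$ is the covariance of $n_e$ and $n_{e+\ell\hat z}$, averaged over $z$ bonds $e$. Momenta $\bk=(\bq,k_z)$ are always lattice momenta in $(-\pi,\pi]^3$.

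Our first result places every model in a deconfined phase.

\medskip\noindent{\bf Theorem 1.} {\it For all couplings and all $T\ge40$, including $T=\infty$, we have $M\ge3\times10^{-4}$ when $L$ is large enough.}

\medskip The second, which is the central result, shows that any deconfined phase of these models is a Coulomb phase. It holds at every temperature, and for any choice of the $z$ axis.

\medskip\noindent{\bf Theorem 2.} {\it Fix the couplings, $\beta\ge0$ and $m>0$. There are constants $c,C>0$, independent of $L$, such that whenever $L\ge C$ and $M\ge m$,}
\begin{align}
&\tfrac12M^2-CL^{-1/2}\le\rho_z\le C, \label{Ta}\\
&\frac{c\,\bq^2}{\bq^2+k_z^2}\le S_z(\bq,k_z)\le\frac{C\,\bq^2}{\bq^2+k_z^2}
 &&\text{for } C/L\le|\bq|\le c\text{ and all }k_z, \label{Tb}\\
&c/\bk^2\le\hat G(\bk)\le C/\bk^2 &&\text{for } 0<|\bk|\le c, \label{Tc}\\
&{\mathcal C}(\ell)\ge c/\ell^3 &&\text{for even }\ell,\ 2\le\ell\le cL, \label{Td}\\
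&\bar G(\ell\hat z)-M\ge c/\ell &&\text{for odd }\ell,\ 1\le\ell\le cL. \label{Te}
\end{align}

At low temperature we label each site by the type $\sigma_\br$ of the dimer covering it.

\medskip\noindent{\bf Theorem 3.} {\it There is a $T_1>0$ such that, for all couplings, all $L$ and $0<T\le T_1$,}
\be
G(\br,\br')\le4e^{-\beta|\br-\br'|_\infty/200},\qquad \rho_\mu\le L^3e^{-\beta L/200}.
\label{conf}
\ee
{\it Moreover ${\rm Prob}(\sigma_\br\ne\sigma_{\br'})\to0$ as $T\to0$, uniformly in $L$, $\br$ and $\br'$.}

\medskip Every model therefore leaves the Coulomb phase at a temperature between $T_1$ and $40$. The last result concerns the symmetry of the confined phase.

\medskip\noindent{\bf Theorem 4.} {\it There is a $T_2\in(0,T_1]$ with the following properties.

(a) In the xxy and xxyyz models at $0<T\le T_2$, the limit $L\to\infty$ is a single exponentially clustering Gibbs state that has all lattice symmetries of $\HH$.

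(b) Lower the $y$ coupling of the xxy model to $1-\delta$, with $\delta>0$ small enough. There is then a $T_*\in(0,T_2)$ such that the conclusion of (a) holds for $T_*<T\le T_2$. At $T_*$ the symmetric state coexists with two crystals related by a translation, and at sufficiently low $T$ only these crystals remain. As $\delta\to0$, $T_*\ln(1/\delta)\to6$.}

\medskip Section~\ref{sec:tm} constructs a transfer matrix in which monomers and dimers are local operators. Theorems 1 and 2 are proved in Sec.~\ref{sec:coulomb}, Theorem 3 in Sec.~\ref{sec:crystal}, and Theorem 4 in Sec.~\ref{sec:para}.

\section{Transfer Matrix Formulation}
\label{sec:tm}

\subsection{Mapping}

We slice the lattice into layers normal to $\hat z$. Sites of a layer are denoted $u,v$, with sign $\epsilon_u=(-1)^{u_x+u_y}$. For each horizontal bond $e$ we expand the interaction between successive layers as
\be
e^{\beta J_en_en_{e+\hat z}}=1+\omega_en_en_{e+\hat z},\qquad\omega_e=e^{\beta J_e}-1\ge0 .
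\ee
A state of the cut between layers $t$ and $t+1$ is a triple $\eta=(\tau,X,F)$. Here $\tau=t\bmod2$, $X$ is the set of vertical dimers crossing the cut, and $F$ is the set of bonds for which the term $\omega_e$ was chosen. We allow arbitrary sets $X$ and $F$. The weight $w(\eta)$ is $\prod_{e\in F}\omega_e$ times a factor $e^{\beta J_{z,\tau}}$ for each adjacent pair in $X$. Set
\be
\TT_{\eta\eta'}=\delta_{\tau',1-\tau}\sqrt{w(\eta)w(\eta')}\sum_De^{-\beta\HH(D)} .
\label{T}
\ee
The sum runs over sets $D\supseteq F\cup F'$ of horizontal dimers such that $D$, $X$ and $X'$ together cover each site of the layer exactly once, and $\HH(D)$ is the energy within the layer.

The matrix $\TT$ is real and symmetric, though not positive. Counting both values of $\tau$ gives $Z'\equiv\Tr\TT^L=2Z$. For operators we write
\be
K=\TT^{L/2}/\sqrt{Z'},\qquad\av O=\Tr(K^2O),\qquad\|O\|_*=\av{O^\dagger O}^{1/2}.
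\ee
The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $n_u$ be the diagonal operator indicating $u\in X$, and let $N_u$ count the neighbors of $u$ in $X$. The flux through a cut is $\pm Q$, where $Q=\sum_u\epsilon_un_u$. Since $D$ covers equally many sites of each sign, $Q\TT=-\TT Q$. Hence $Q$ commutes with $K$, and any operator that shifts $Q$ has zero expectation.

\subsubsection{Monomer operators}

Define
\be
(b_u\psi)(\tau,X,F)={\bf 1}[u\notin X]\,e^{-\beta J_{z,\tau}N_u/2}\,\psi(\tau,X\cup\{u\},F).
\ee
The exponential cancels the change in $\sqrt w$. Therefore $b_u\TT$ is given by Eq.~\eqref{T} with a monomer at $u$, and is again symmetric. Likewise $b_ub_v\TT$ has monomers at $u$ and $v$, and it vanishes for $u=v$. We have $\|b_u\|\le1$ and
\be
[n_u,b_v]=-\delta_{uv}b_u,\qquad[b_u,b_u^\dagger]=(1-2n_u)e^{-\beta J_{z,\tau}N_u}.
\label{comm}
\ee
For distinct nonadjacent sites, $[b_u,b_v^\dagger]=0$. For adjacent sites this commutator shifts $Q$ by $\pm2$, so its expectation vanishes.

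\subsubsection{Dimer operators}

For a horizontal bond $e$ with $\omega_e>0$, define
\be
(d_e\psi)(\tau,X,F)=
\begin{cases}
\psi(\tau,X,F), & e\in F,\\
\omega_e^{-1/2}\,\psi(\tau,X,F\cup\{e\}), & e\notin F.
\end{cases}
\ee
If $\omega_e=0$, a dimer on $e=(u,v)$ does not interact and is equivalent to two monomers. In that case we put $d_e=b_ub_v$.

In both cases $d_e\TT$ is given by Eq.~\eqref{T} restricted to $D\ni e$, and is symmetric. For $e\ne f$, $d_ed_f\TT$ is restricted to $D\ni e,f$. The square $d_e^2$ equals $d_e$ in the first case and $0$ in the second.

\subsection{Spectral representation}

Any complex linear combination $A$ of the $b_u$ and $d_e$ satisfies $A\TT=\TT A^{\sf T}$, where ${\sf T}$ denotes the transpose. With $\bar A$ the complex conjugate, let
\be
\Gamma(t)=\frac1{Z'}\Tr\big(\TT^{L-t}\bar A\,\TT^tA\big),\qquad
\hat\Gamma(k)=\sum_{t=0}^{L-1}e^{ikt}\Gamma(t).
\ee
We abbreviate $\hat k^2=2-2\cos k$ and $\hat\bk^2=\sum_\mu\hat k_\mu^2$.

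\medskip\noindent{\bf Lemma.} {\it Suppose $A\TT=\TT A^{\sf T}$, and let $\alpha>0$ satisfy $\alpha\ge\av{[A,A^\dagger]}$. Then:

(i) $\Gamma(t)\ge0$ for odd $t$, and $\Gamma(1)=\av{A^\dagger A}\le\av{AA^\dagger}$.

(ii) $\hat\Gamma(k)$ is a nonincreasing function of $|k|$. If $\hat\Gamma(k)>0$, then $1/\hat\Gamma(k)\ge1/\hat\Gamma(0)+\hat k^2/\alpha$.

(iii) $\|[A,K]\|_2^2\le L\alpha/4$.}

\medskip Part (ii) extends Taggi's transfer-matrix bound for noninteracting monomers.\cite{taggi}

{\it Proof.} Take a real orthonormal eigenbasis of $\TT$, with eigenvalues $\lambda_i$. Pairs with $\lambda_i=\lambda_j=0$ contribute to none of the quantities above and are omitted. For other pairs, $A_{ij}\lambda_j=\lambda_iA_{ji}$ means that $A_{ij}=\lambda_im_{ij}$ with $m_{ij}=m_{ji}$. Consequently
\be
\Gamma(t)=\frac1{Z'}\sum_{ij}|m_{ij}|^2\lambda_i^{L-t+1}\lambda_j^{t+1},\qquad
\av{[A,A^\dagger]}=\sum_{ij}\nu_{ij},\qquad
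\nu_{ij}=\frac{|m_{ij}|^2}{2Z'}(\lambda_i^L-\lambda_j^L)(\lambda_i^2-\lambda_j^2).
\ee
Since $L$ is even, $\nu_{ij}\ge0$, and (i) follows.

Summing a geometric series gives
\be
I_{ij}(k)\equiv\frac12\sum_{t=0}^{L-1}e^{ikt}\big(\lambda_i^{L-t}\lambda_j^t+\lambda_j^{L-t}\lambda_i^t\big)
=\frac{(\lambda_i^L-\lambda_j^L)(\lambda_i^2-\lambda_j^2)}{2(\lambda_i^2+\lambda_j^2-2\lambda_i\lambda_j\cos k)} .
\label{I}
\ee
The denominator can vanish only at $k=0$ or $\pi$, and then $I_{ij}=L\lambda_i^L$. It follows that
\be
\hat\Gamma(k)=\Phi(2\cos k)+c_0\delta_{k,0}-c_\pi\delta_{k,\pi},\qquad
\Phi(y)=\sum_{ij}\frac{\nu_{ij}}{y_{ij}-y},
\ee
with $c_0,c_\pi\ge0$. The last sum is over nonzero eigenvalues of unequal modulus, and $y_{ij}=\lambda_i/\lambda_j+\lambda_j/\lambda_i$ lies outside $[-2,2]$. On that interval the Cauchy--Schwarz inequality gives $\Phi'\ge\Phi^2/\alpha$. So $\Phi$ is nondecreasing, and $(-1/\Phi)'\ge1/\alpha$ wherever $\Phi>0$. Integrating from $2\cos k$ to $2$ proves (ii).

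Finally,
\be
\|[A,K]\|_2^2=\frac1{2Z'}\sum_{ij}|m_{ij}|^2(\lambda_i^2+\lambda_j^2)\big(\lambda_i^{L/2}-\lambda_j^{L/2}\big)^2 .
\ee
If $|\lambda_j/\lambda_i|=e^{\pm x}$ with $0<x\le\infty$, the corresponding term is $\nu_{ij}\tanh(Lx/4)/\tanh x\le L\nu_{ij}/4$. Terms with $x=0$ vanish. This proves (iii). $\square$

\section{The Coulomb Phase}
\label{sec:coulomb}

\subsection{Deconfinement}

Apply the Lemma to $B_\bq=L^{-1}\sum_ue^{i\bq\cdot u}b_u$, for which $\hat\Gamma(k_z)=\hat G(\bq,k_z)$. Let $\bar n_\mu$ and $p_\mu$ be the averages of $\av{n_e}$ and $\av{n_ee^{-\beta J_eN_e}}$ over $\mu$ bonds. Equation~\eqref{comm} gives
\be
\av{[B_\bq,B_\bq^\dagger]}\le\alpha_z,\qquad\alpha_\mu\equiv1-\bar n_\mu-p_\mu\in(0,1].
\ee
The same construction works along each axis. If $\hat G(\bk)>0$, we use part (ii) to set the components of $\bk$ to zero one at a time, and find $1/\hat G(\bk)\ge\sum_\mu\hat k_\mu^2/\alpha_\mu$. By Cauchy--Schwarz,
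\be
\hat G(\bk)\le\frac{\sum_\mu\alpha_\mu\hat k_\mu^2}{(\hat\bk^2)^2}\le\frac1{\hat\bk^2}\qquad(\bk\ne0).
\label{IR}
\ee

Replacing two adjacent monomers by a dimer shows that $\bar G(\hat\mu)=p_\mu$. Put $p=2\sum_\mu p_\mu$. Since $\sum_\mu\bar n_\mu=1/2$ and $N_e\le4$, we have $p\ge e^{-4\beta}$ and $\frac13\sum_\mu\alpha_\mu=(5-p)/6$. With $\gamma=\frac13\sum_\mu\cos k_\mu$, Fourier inversion gives the sum rule
\be
\frac p6=\frac1V\sum_\bk\gamma\,\hat G(\bk)=M+\frac2V\sum_{\bk\ne0,\ \gamma>0}\gamma\,\hat G(\bk).
\ee
The second equality holds because $\gamma$ and $\hat G$ both change sign under a shift by $\bm\pi=(\pi,\pi,\pi)$. Inserting Eq.~\eqref{IR} and using the cubic symmetry of the momentum sum, we obtain
\be
6M\ge p-\frac{5-p}6\,h-o(1),\qquad h=\int\frac{d^3k}{(2\pi)^3}\frac{|\gamma|}{1-|\gamma|}.
\label{Mbound}
\ee

To bound $h$, write its integrand as $2\gamma^2/(1-\gamma^2)+|\gamma|/(1+|\gamma|)$. The first part integrates to $2(W-1)$, where $W=1.516386\ldots$ is Watson's integral of $1/(1-\gamma)$.\cite{watson} The mean of $\gamma^2$ is $1/6$, so by Jensen's inequality the second part contributes at most $1/(1+\sqrt6)$. Hence $h<1.3227$. For $T\ge40$ we have $p>0.9048$, and then $p-(5-p)h/6>0.002$. This proves Theorem 1.

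\subsection{Upper bounds}

We turn to Theorem 2. From here on $c$ and $C$ may change from line to line, but they depend only on the couplings, $\beta$ and $m$.

Apply the Lemma to $A=L^{-1}\sum_ue^{i\bq\cdot u}d_{(u,u+\hat x)}$. The $d_e$ are bounded, and $[d_e,d_f^\dagger]=0$ unless $e$ and $f$ are within a fixed distance of each other. So $\av{[A,A^\dagger]}\le C$, and part (ii) gives $\hat\Gamma(k_z)\le C/\hat k_z^2$. Now $\hat\Gamma$ is the structure factor of the occupations of $x$ bonds, apart from an additive constant of size at most one which comes from bonds with $d_e^2=0$. Passing from $n$ to $E$ shifts the momentum by $\bm\pi$. Since the axes were arbitrary,
\be
S_\mu(\bk)\le1+\frac C{2+2\cos k_\nu}\qquad(\nu\ne\mu).
\label{Sup}
\ee
An infrared bound that is singular at one wave vector thus controls the fluctuations at another, as in the Kubo--Kishi bounds for the Hubbard model.\cite{kk}

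For the rest of this section let $|\bq|\le\pi/2$, unless stated otherwise. Choosing $\nu\in\{x,y\}$ in Eq.~\eqref{Sup} shows that all three $S_\mu(\bq,k_z)$ are at most $C$. In particular $\rho_z\le C$. The Gauss law and Cauchy--Schwarz give $\hat k_z^2S_z\le\bq^2(S_x+S_y)$. For monomers, Eq.~\eqref{IR} at $\bk+\bm\pi$ gives $\hat G(\bk)\ge-1/(12-\hat\bk^2)$, and here $\hat\bk^2\le8$. We conclude that for $\bk\ne0$
\be
S_z(\bk)\le\frac{C\bq^2}{\bq^2+k_z^2},\qquad|\hat G(\bk)|\le\frac2{\hat\bk^2}.
\label{upper}
\ee
This completes the upper bounds of Theorem 2.

We also need these bounds in a mixed representation,
\be
s(\bq,t)=\frac1L\sum_{k_z}S_z(\bq,k_z)\cos k_zt,\qquad
g(\bq,t)=\frac1L\sum_{k_z}\hat G(\bq,k_z)\cos k_zt .
\ee
A nonzero $\bq$ has $|\bq|\ge2\pi/L$, and $L^{-1}\sum_{k\ne0}(1-\cos kt)/\hat k^2=t(L-t)/2L$. For $\bq\neq0$ and $1\le t<L$, Eq.~\eqref{upper} therefore yields
\begin{align}
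&s(\bq,0)\le C|\bq|,\qquad g(\bq,1)\le C/|\bq|,\qquad g(0,t)=\tfrac12L^2M+O(L),\label{mixed}\\
&s(\bq,0)-s(\bq,t)\le C\bq^2t,\qquad|g(\bq,1)-g(\bq,t)|\le Ct.\label{slow}
\end{align}

\subsection{An uncertainty relation}

The lower bounds come from the fact that monomer operators do not commute with the electric field. We adapt the uncertainty argument of Pitaevskii and Stringari\cite{ps} for Bose condensates, in a form that needs no symmetry-breaking field. Let
\be
R_\bq=\frac1L\sum_ue^{i\bq\cdot u}\epsilon_un_u,\qquad
P_\bq=\frac1L\sum_{u:\,\epsilon_u=1}e^{i\bq\cdot u}b_u .
\ee
Then $\|R_\bq\|_*^2=\|R_\bq^\dagger\|_*^2=s(\bq,0)$. No two sites in the sum defining $P_\bq$ are adjacent, so
\be
\|P_0\|\le L/2,\qquad\|[P_\bq,P_{\bq'}^\dagger]\|\le1/2 .
\label{Pnorm}
\ee
In $g(\bq,1)=\av{B_\bq^\dagger B_\bq}$ the terms that mix the two sublattices shift $Q$ and drop out. The two remaining terms are nonnegative, and at $\bq=0$ a reflection exchanges them. Hence
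\be
\|P_\bq\|_*^2\le g(\bq,1),\qquad\|P_0\|_*^2=\tfrac12g(0,1)=\tfrac14L^2M+O(L).
\label{P0}
\ee

Take $\bq\ne0$ and $Y=P_0^\dagger P_\bq/L$. By Eq.~\eqref{comm}, $[R_\bq^\dagger,P_\bq]=-P_0/L$ and $[R_\bq^\dagger,P_0^\dagger]=P_\bq^\dagger/L$. Since $g(\bq,1)\le CL$, this gives
\be
\av{[Y,R_\bq^\dagger]}=L^{-2}\big(\|P_0\|_*^2-\|P_\bq\|_*^2\big)=\tfrac14M+O(1/L).
\ee
By Cauchy--Schwarz the left side is at most $s(\bq,0)^{1/2}(\|Y\|_*+\|Y^\dagger\|_*)$. Writing $LY^\dagger=P_0P_\bq^\dagger-[P_0,P_\bq^\dagger]$ and using Eq.~\eqref{Pnorm}, we have
\be
\|Y\|_*\le\tfrac12\|P_\bq\|_*,\qquad
\|Y^\dagger\|_*\le\tfrac12\big(\|P_\bq\|_*^2+\tfrac12\big)^{1/2}+\frac1{2L}.
\ee
For $M\ge m$ and large $L$ it follows that $s(\bq,0)\,[g(\bq,1)+1]\ge c$. Each of the first two upper bounds in Eq.~\eqref{mixed} now forces a lower bound on the other quantity. For some $q_0\in(0,\pi/2]$ independent of $L$,
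\be
s(\bq,0)\ge c|\bq|,\qquad g(\bq,1)\ge c/|\bq|\qquad(0<|\bq|\le q_0).
\label{lower}
\ee

\subsection{Power laws in real space}

For every $\bq$ in the Brillouin zone,
\be
s(\bq,t)=\frac{(-1)^t}{Z'}\sum_{ij}|(R_\bq)_{ij}|^2\lambda_i^{L-t}\lambda_j^t,
\label{sspec}
\ee
which is nonnegative for even $t$. By reflection symmetry $\av{n_e}$ depends only on the type of $e$. Subtracting this mean from $n_u$ changes $R_\bq$ only at $\bq=(\pi,\pi)$, and leaves the form of Eq.~\eqref{sspec} intact. For even $\ell$, the covariance ${\mathcal C}(\ell)$ is the average over $\bq$ of the resulting nonnegative terms.

We keep only $0<|\bq|\le\kappa/\ell$, with $\kappa$ a small constant. On this set Eqs.~\eqref{slow} and \eqref{lower} give $s(\bq,\ell)\ge c|\bq|$. For $\ell\le cL$ we obtain
\be
{\mathcal C}(\ell)\ge\frac c{L^2}\sum_{0<|\bq|\le\kappa/\ell}|\bq|\ge\frac c{\ell^3},
\ee
which is Eq.~\eqref{Td}.

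For odd $\ell$, every term of $\bar G(\ell\hat z)=L^{-2}\sum_\bq g(\bq,\ell)$ is nonnegative, by part (i) of the Lemma. The terms $\bq=0$ and $\bq=(\pi,\pi)$ are equal and together give $M+O(1/L)$. For $0<|\bq|\le\kappa/\ell$, Eqs.~\eqref{slow} and \eqref{lower} give $g(\bq,\ell)\ge c/|\bq|$. So $\bar G(\ell\hat z)\ge M-C/L+c/\ell$, and Eq.~\eqref{Te} follows.

\subsection{The pinch point}

Fix $0<|\bq|\le q_0$, and let $f(k)$ be either $S_z(\bq,k)$ or $\bq^2\hat G(\bq,k)\cos k$. In both cases Eqs.~\eqref{upper} and \eqref{lower} say that
\be
|f(k)|\le\frac{C\bq^2}{\bq^2+k^2},\qquad\frac1L\sum_kf(k)\ge c|\bq| .
\ee
Momenta outside the window $\kappa|\bq|\le|k|\le|\bq|/\kappa$ contribute at most $C(\kappa|\bq|+1/L)$ to this average. If $\kappa$ is a small enough constant and $L|\bq|$ is large enough, the window carries at least $c|\bq|/2$. It contains at most $L|\bq|/\pi\kappa$ momenta. Hence there is a $k_*>0$ in the window with $f(k_*)\ge c$. We take $|\bq|\le\kappa\pi/2$, so that $k_*\le\pi/2$.

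Consider first $S_z$. The matrix $|(R_\bq)_{ij}|^2$ is symmetric, so Eq.~\eqref{sspec} expresses $S_z(\bq,k)$ as a nonnegative combination of the $I_{ij}(k+\pi)$. By Eq.~\eqref{I}, each of these is a nonnegative multiple of $\delta_{k,0}$, of $\delta_{k,\pi}$, or of $1/(1-\theta\cos k)$ with $|\theta|<1$. Every such function $I$ has two properties: $I(k)\ge I(k_*)/2$ for $0\le k\le k_*$, and $\hat k^2I(k)$ is nondecreasing on $[0,\pi]$. Both properties pass to $S_z$. Thus $S_z\ge c$ for $|k|\le k_*$, and $S_z\ge c\,\hat k_*^2/\hat k^2$ for $|k|\ge k_*$. This is the lower bound in Eq.~\eqref{Tb}.

For $\hat G$, given a small $\bk\ne0$, choose $\bq=(q_1,q_1)$ with $|\bk|/\kappa\le q_1\le C|\bk|$ and $L|\bq|$ large enough. By part (ii) of the Lemma, $\hat G$ is nonincreasing in each $|k_\mu|$. Hence $\hat G(\bk)\ge\hat G(\bq,k_*)\ge c/\bq^2$, which gives Eq.~\eqref{Tc}.

\subsection{The stiffness}

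The stiffness is the value of $S_z$ at the singular point itself, so it needs a separate argument. Ours is a thermal analog of the bounds on low-lying states in systems with long-range order.\cite{tower} Write $P=P_0$, $U=PK$, $U'=KP$ and $\Delta=\|Q\|_*=\sqrt{\rho_zL}$. From $PQ=(Q+1)P$ and $[Q,K]=0$,
\be
\Tr(U'^\dagger U'Q)-\Tr(U^\dagger UQ)=\av{PP^\dagger}+\av{[P,P^\dagger]Q}.
\ee
The left side is at most $\|U'-U\|_2\,(\|U'Q\|_2+\|UQ\|_2)$. Part (iii) of the Lemma and Eq.~\eqref{Pnorm} give
\be
\|U'-U\|_2^2\le\frac L8,\qquad\|UQ\|_2\le\frac L2\Delta,\qquad
\|U'Q\|_2\le\frac L2(\Delta+1),\qquad|\av{[P,P^\dagger]Q}|\le\frac\Delta2 .
\ee
Using $\av{P^\dagger P}\le\av{PP^\dagger}$ and Eq.~\eqref{P0}, we arrive at
\be
\tfrac14L^2M-CL\le L\sqrt{L/8}\,\big(\Delta+\tfrac12\big)+\tfrac12\Delta .
\ee
Since $\rho_z\le C$, this reads $M/4\le\sqrt{\rho_z/8}+CL^{-1/2}$. Equation~\eqref{Ta} follows, and Theorem 2 is proved.

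\section{The Dimer Crystal}
\label{sec:crystal}

\subsection{Columnar order}

Each site touches one bond of each type, so the labels $\sigma_\br$ determine the covering. Let $N_\br$ be the value of $N_e$ for the dimer covering $\br$. It counts how many of the four neighbors of $\br$ transverse to that dimer share its label.

Call a bond {\sl bad} if its ends have different labels. If the dimers at both ends of a bond are parallel to it, they have the same type. So every bad bond is transverse to the dimer at one of its ends, and
\be
\HH+V=\sum_\br\Big(1-\tfrac14J_{\sigma_\br}N_\br\Big)\ge\frac14\sum_\br(4-N_\br)\ge\frac14\,\#\{\text{bad bonds}\}.
\label{peierls}
\ee

The label distribution is reflection positive in all planes between layers. Indeed, once the states $\eta$ of two opposite cuts are fixed, the weight factorizes into two mirror-image halves. We may therefore use the chessboard estimate\cite{fils} for a tiling by $2\times1\times1$ blocks. It bounds the joint probability of events on distinct blocks by a product with one factor per event. That factor is the probability that the reflected event occurs on every block, raised to the power $2/V$.

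Repeating a given pair of unequal labels on every block produces at most one covering, and it has at least $V/2$ bad bonds. Since $Z\ge e^{\beta V}$, its probability is at most $e^{-\beta V/8}$. There are 30 such pairs. Among any $n$ bonds, at least $n/6$ have the same type and so are blocks of one tiling. Therefore
\be
{\rm Prob}(n\text{ given bonds are bad})\le\big(30e^{-\beta/4}\big)^{n/6}.
\label{bad}
\ee

If $\sigma_\br\ne\sigma_{\br'}$, the plaquettes dual to bad bonds contain a connected set that either encloses one of the two sites or has at least $L/2$ elements. There are at most $C^n$ such sets of size $n$, with an absolute constant $C$. Summing Eq.~\eqref{bad} over them proves the last claim of Theorem 3. This step follows earlier work on attractive dimers.\cite{order}

\subsection{Confinement}

Define the smoothed field $\tilde E_\mu(\br)=\sum_{{\bf d}\in\{0,1\}^3}E_\mu(\br+{\bf d})$. It is an integer flow with zero divergence and flux $8\phi_\mu$. It is also the sum of $E_\mu$ over the $\mu$ edges of the unit cubes based at $\br$ and $\br+\hat\mu$. A cube without bad bonds contributes zero, because its four $\mu$ edges are equally occupied and their signs cancel.

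If $\phi_\mu\ne0$, decomposing $\tilde E$ into simple cycles gives one that winds around the system. The support of $\tilde E$ then contains a self-avoiding path of $L$ sites. Each of $L/2$ disjoint steps of this path has a bad bond among the edges of its two cubes. A bond belongs to four cubes, so at least $L/8$ distinct bad bonds arise. Counting the paths and the choices of bonds,
\be
{\rm Prob}(\phi_\mu\ne0)\le V\,6^L\,24^{L/2}\big(30e^{-\beta/4}\big)^{L/48}\le e^{-\beta L/200}
\label{flux}
\ee
once $\beta$ exceeds an absolute constant $1/T_1$. As $|\phi_\mu|\le L^2$, the bound on $\rho_\mu$ in Eq.~\eqref{conf} follows.

For the monomers, choose the $z$ axis along their largest separation $t\le L/2$. Then $G(\br,\br')\le2\Tr(\TT^{L-t}b_u\TT^tb_v)/Z'$, because the normalized trace averages two nonnegative terms, one of which is $G$. The parity of $Q$ is conserved by $\TT$ and reversed by $b_u$. Insert projectors on the two parities and apply H\"older's inequality for Schatten norms. With $\varpi={\rm Prob}(\phi_z\text{ is odd})$, this gives
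\be
G(\br,\br')\le2\big(\varpi^{t/L}+\varpi^{1-t/L}\big)\le4\varpi^{t/L}.
\ee
Equation~\eqref{flux} now completes the proof of Theorem 3.

\section{The Intermediate Paramagnet}
\label{sec:para}

\subsection{Free energies of the columnar states}

When the favored patterns are not all related by symmetry, fluctuations can select among them. This mechanism is known as order by disorder.\cite{villain} We control it with Pirogov--Sinai theory,\cite{pst} taking as reference states the patterns with $J_a>0$. After grouping sites into $2\times2\times2$ cells, the labels form a translation-invariant spin model of finite range. Equation~\eqref{peierls} supplies the required Peierls condition uniformly in $\delta$: every term of its first sum is nonnegative, each bad bond costs at least $1/4$, and each site with $J_{\sigma_\br}=0$ costs $1$.

For small $T$ and $\delta$ the theory gives the following statements.

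(1) Each reference state has a truncated free energy $f_a=-J_a-T\zeta_a$, continuous in $T$. Here $\zeta_a$ is the pressure per site of a contour gas with a convergent cluster expansion. The truncated weight of a contour is at most its true weight and at most $e^{-c\beta\times{\rm size}}$, with $c$ independent of $T$ and $\delta$. Contours with empty interior are not truncated.

(2) Each $a$ that minimizes $f_a$ gives an exponentially clustering Gibbs state close to pattern $a$. The periodic system converges to the equal mixture of these states.

To evaluate $\zeta_a$ we classify the finite excitations of pattern $a$. Suppose $n$ of its dimers are replaced by $n$ others. The bonds crossing any one plane form a square lattice, and the sum of $4-N_e$ over the occupied ones is the perimeter of the occupied set. A set of $j$ cells has perimeter at least $4\sqrt j$, and the square root is subadditive. So the holes and the new dimers each have total perimeter at least $4\sqrt n$. At $\delta=0$, Eq.~\eqref{peierls} then bounds the excitation energy from below by $4\sqrt n$, which exceeds $6.9$ for $n\ge3$.

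The case $n=1$ is impossible, and $n=2$ is a plaquette flip. A flip breaks seven pairs of type $a$ and creates one pair of a perpendicular type $a'$, at energy $7J_a-J_{a'}$. There are $V/4$ flips for each of the four types $a'$, and their contours have empty interior.

Contours above some fixed size contribute $O(e^{-7\beta})$ to $\zeta_a$ in total. The other contours are finite in number, up to translation. The true weight of each is at most the sum of the Boltzmann factors of the finitely many excitations that have it as outer contour. Apart from single flips, these excitations have energy at least $6.9-O(\delta)$. Clusters of two or more contours are of still higher order. For small $\delta$ we thus have, uniformly,
\be
\zeta_a=\frac14\sum_{a'\perp a}e^{-\beta(7J_a-J_{a'})}+O(e^{-6.5\beta}).
\label{zeta}
\ee

\subsection{The xxy and xxyyz models}

In the xxyyz model, four favored types are perpendicular to the $z$ pattern, but only three are perpendicular to an $x$ or $y$ pattern. To leading order $\zeta_z=e^{-6\beta}$ and $\zeta_x=\zeta_y=\frac34e^{-6\beta}$. So the $z$ pattern is the only minimizer of $f_a$ at small $T>0$.

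In the deformed xxy model the two $x$ patterns are related by a translation, and Eq.~\eqref{zeta} gives
\be
f_y-f_x=\delta-\frac T4e^{-6\beta}\big(2e^{7\beta\delta}-e^{-\beta\delta}\big)+O(Te^{-6.5\beta}).
\label{df}
\ee
At $\delta=0$ this is negative for all $0<T\le T_2$, if $T_2$ is small enough. In both undeformed models the periodic system therefore converges to a single clustering state, which inherits every lattice symmetry of $\HH$. This proves Theorem 4(a).

For small $\delta>0$, the difference \eqref{df} is still negative at $T_2$, but it tends to $\delta$ as $T\to0$. Let $T_*$ be its largest zero in $(0,T_2)$. By statement (2), the limit is the $y$ state for $T_*<T\le T_2$, a mixture of three states at $T_*$, and a mixture of the two $x$ crystals at sufficiently low $T$. At a zero, Eq.~\eqref{df} first shows that $\beta\delta=O(e^{-5\beta})$, and then that
\be
\delta=\frac{T_*}4e^{-6/T_*}\big[1+O(e^{-1/2T_*})\big].
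\ee
This proves Theorem 4(b).

By Theorem 3 the monomers are confined between $T_*$ and $T_2$. That phase is a paramagnet in the sense that it is confined, short-range correlated and breaks no symmetry. Its dimer density is modulated only as the Hamiltonian itself is.

\section{Discussion}

We have shown that each of the models \eqref{H} has a Coulomb phase at high temperature and a confined phase at low temperature. Three consequences deserve mention.

(i) At $T=\infty$, Theorems 1 and 2 apply to uniformly random dimer coverings. They establish, up to constant factors, the flux variance $\av{\phi_\mu^2}\sim L$ and the pinch point predicted in Ref.~\onlinecite{huse}. They also exclude exponential decay of the dimer correlations.

(ii) Theorem 2 involves no high-temperature expansion. It holds throughout the deconfined region, so none of these models has a deconfined phase with zero stiffness or with short-range dimer correlations.

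(iii) Reference~\onlinecite{chen} presented simulations of the xy model and attributed a second, symmetry-breaking transition to all five models of its second family. Theorem 4(a) shows that the low-temperature phases of the xxy and xxyyz models break no symmetry, although it does not exclude an ordered window at higher temperature. Theorem 4(b) shows that the proposed ordering of crystal, paramagnet and Coulomb phase does occur in models arbitrarily close to the xxy model, with a first-order lower transition.

Several questions remain open. The threshold $T=40$ is far above the numerical transition temperatures, such as $T_c\approx2.276$ for the 1-GS model.\cite{chen} Our real-space power laws are lower bounds, and we have not proved that the coarse-grained field is Gaussian. The order and the critical exponents of the transition out of the Coulomb phase still rest on simulations and field theory.

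\begin{thebibliography}{99}

\bibitem{huse} D. A. Huse, W. Krauth, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. {\bf 91}, 167004 (2003).

\bibitem{henley} C. L. Henley, Annu. Rev. Condens. Matter Phys. {\bf 1}, 179 (2010).

\bibitem{alet} F. Alet, G. Misguich, V. Pasquier, R. Moessner, and J. L. Jacobsen, Phys. Rev. Lett. {\bf 97}, 030403 (2006).

\bibitem{chen} G. Chen, J. Gukelberger, S. Trebst, F. Alet, and L. Balents, Phys. Rev. B {\bf 80}, 045112 (2009); arXiv:0903.3944.

\bibitem{critical} S. Powell and J. T. Chalker, Phys. Rev. Lett. {\bf 101}, 155702 (2008); D. Charrier and F. Alet, Phys. Rev. B {\bf 82}, 014429 (2010); G. J. Sreejith, S. Powell, and A. Nahum, Phys. Rev. Lett. {\bf 122}, 080601 (2019); H.-X. Peng, Z. Yan, and S. Yin, arXiv:2605.15730.

\bibitem{fss} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).

\bibitem{ss} M. Salmhofer and E. Seiler, Commun. Math. Phys. {\bf 139}, 395 (1991).

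\bibitem{taggi} L. Taggi, Commun. Pure Appl. Math. {\bf 75}, 2183 (2022). The three-dimensional argument is in Sec.~5.2 of the corrected version of arXiv:1909.06558.

\bibitem{ktw} A. Klippel, L. Taggi, and W. Wu, arXiv:2609.29671.

\bibitem{qt} A. Quitmann and L. Taggi, {\it Macroscopic loops in the 3d double-dimer model}, Electron. Commun. Probab. {\bf 28} (2023).

\bibitem{hlru} L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.

\bibitem{csw} N. Chandgotia, S. Sheffield, and C. Wolfram, arXiv:2304.08468.

\bibitem{order} O. J. Heilmann and E. Pr{\ae}stgaard, Chem. Phys. {\bf 24}, 119 (1977); O. J. Heilmann and E. H. Lieb, J. Stat. Phys. {\bf 20}, 679 (1979); A. Giuliani and E. H. Lieb, arXiv:1502.02254.

\bibitem{watson} G. N. Watson, Q. J. Math. {\bf 10}, 266 (1939).

\bibitem{kk} K. Kubo and T. Kishi, Phys. Rev. B {\bf 41}, 4866 (1990).

\bibitem{ps} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991). For quantum lattice systems see also T. Momoi, J. Stat. Phys. {\bf 85}, 193 (1996).

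\bibitem{tower} P. Horsch and W. von der Linden, Z. Phys. B {\bf 72}, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. {\bf 76}, 745 (1994).

\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).

\bibitem{villain} J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. (Paris) {\bf 41}, 1263 (1980); J. Bricmont and J. Slawny, J. Stat. Phys. {\bf 54}, 89 (1989).

\bibitem{pst} M. Zahradn\'{\i}k, Commun. Math. Phys. {\bf 93}, 559 (1984); C. Borgs and J. Z. Imbrie, Commun. Math. Phys. {\bf 123}, 305 (1989); C. Borgs and R. Koteck\'y, J. Stat. Phys. {\bf 61}, 79 (1990).

\end{thebibliography}

\end{document}
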